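\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\e{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\OT{\Omega_{\mathcal T}}
\newcommand\cA{\mathcal A}
\newcommand\cM{\mathcal M}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Uniform estimates for Stokes equations in a domain with arbitrarily many small holes: a capacity criterion and sharp constants}
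\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $W^{1,p}$ estimates, $p\ne2$, for the Dirichlet problem of the Stokes equations in a bounded domain of $\R^d$, $d\ge2$, with any number of holes. The sizes and positions of the holes are arbitrary, provided each hole is small compared with its distance to the rest of the boundary. Let $q=\max\{p,p'\}$. We prove that the estimate stays uniform as the relative sizes tend to zero if and only if $d'<p<d$ and the $q$-capacity is quasi-additive over the holes. For one hole this is a theorem of Y.~Lu. We also determine the best constant, up to factors independent of the configuration, whenever it lies below an explicit threshold, and we show that the threshold is optimal. The holes may be $C^1$, or Lipschitz if $d=3$ and $q\le3$. Applications include the exact growth rates for a single hole and for non-periodic perforations of at most critical size.
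\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded domain containing a finite family of holes $\mathcal T=\{T_1,\dots,T_N\}$. The subject of this paper is the problem
\begin{equation}\label{stokes}
\left\{\begin{aligned}
-\Delta v+\nabla\pi&=\dive G &&\text{in }\OT:=\Om\setminus(\overline T_1\cup\dots\cup\overline T_N),\\
\dive v&=h &&\text{in }\OT,\\
v&=0 &&\text{on }\partial\OT.
\end{aligned}\right.
\end{equation}
Lu \cite{Lu} treated one hole $\e T$ of class $C^{2,\beta}$ in a $C^1$ domain, with $h=0$. He proved that, for $p\neq2$, the estimate
$$\|\nabla v\|_{L^p}+\|\pi\|_{L^p}\le C\|G\|_{L^p}$$
holds with $C$ independent of $\e$ exactly when $d'<p<d$.

We find the corresponding necessary and sufficient condition when the number, sizes and positions of the holes are free. We also find how fast the constant grows when the condition fails.

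\subsection{Some notations}

We fix $1<p<\infty$, $p\ne2$, and set $q:=\max\{p,p'\}>2$, where $1/p+1/p'=1$. We write $B_R=B(0,R)$, and $tB$ for the concentric dilate of a ball $B$. The norm of $L^s(E)$ is $\|\cdot\|_{s,E}$, and we omit $E$ when it is $\Om$ or $\OT$. The mean of $g$ over $E$ is $\av g_E$, and $L^s_0$ consists of the $L^s$ functions of mean zero. Functions in $W_0^{1,s}$, and the data $G,h$, are extended by zero. A field is \emph{solenoidal} if its divergence vanishes. The weak formulation of the Stokes equations in $D$ involves
$$\cA_D(v,\pi;\psi):=\int_D(\nabla v:\nabla\psi-\pi\dive\psi)\,dx .$$
The capacity of an open set $E\subset\subset\Om$ is
$$\Capa_q(E):=\inf\big\{\|\nabla\phi\|_q^q:\ \phi\in W_0^{1,q}(\Om),\ \phi=1\text{ on }E\big\}.$$
For $I\subset\{1,\dots,N\}$ we put $T_I:=\bigcup_{i\in I}T_i$.

\subsection{Known results in a fixed domain}

A bounded Lipschitz domain $D$ will be called \emph{$(q,M)$-regular} if, for all $G\in L^q(D)$ and $h\in L_0^q(D)$, the solution $(v,\pi)\in W_0^{1,2}(D)\times L_0^2(D)$ of \eqref{stokes} in $D$ satisfies
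$$\|\nabla v\|_{q,D}+\|\pi\|_{q,D}\le M\big(\|G\|_{q,D}+\|h\|_{q,D}\big).$$
This property is invariant under dilations and rigid motions. The map $(G,h)\mapsto(\nabla v,\pi)$ is symmetric, so by duality the problem is then also well posed for the exponent $q'$.

\begin{remark}\label{known}
The proofs of Theorems \ref{thm-crit} and \ref{thm-main} use the following facts.
\begin{itemize}
\item[(i)] A bounded $C^1$ domain is $(q,M)$-regular, for some $M$, for every $q$. The same holds for a bounded Lipschitz domain in $\R^3$ if $q\le3$. See \cite{DM,BS,MW}. The datum $h$ is removed by Bogovskii's operator \cite[Chapter III]{Galdi}.

\item[(ii)] \emph{Solenoidal cut-off.} Let $B$ have radius $t$, let $1<s<\infty$, and let $w\in W^{1,s}(2B)$ be solenoidal. There is a solenoidal $\tilde w\in W_0^{1,s}(2B)$, equal to $w$ on $B$, with
$$\|\nabla\tilde w\|_{s,2B}\le C\big(\|\nabla w\|_{s,2B}+t^{-1}\|w\|_{s,2B}\big).$$
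One multiplies by a cut-off function and applies Bogovskii's operator in $2B\setminus\overline B$.

\item[(iii)] \emph{Hardy's inequality.} In a bounded Lipschitz domain $\Om$ one has $\|\phi/\dist(\cdot,\partial\Om)\|_s\le C\|\nabla\phi\|_s$ for $\phi\in W_0^{1,s}(\Om)$, $1<s<\infty$.

\item[(iv)] \emph{The Fefferman--Phong inequality}, in the version of Chiarenza and Frasca \cite{CF}. If $1<s<2$, $U\ge0$ and $\psi\in W^{1,s}(\R^d)$, then
$$\|U\psi\|_{s,\R^d}\le C(d,s)\Big(\sup_{x,t}\,t\,\av{U^2}_{B(x,t)}^{1/2}\Big)\|\nabla\psi\|_{s,\R^d}.$$
This is their theorem for the weight $U^s$ and the Morrey exponent $2/s$.
\end{itemize}
\end{remark}

\subsection{Main results}

From now on $M\ge2$ is fixed and $\Om$ is $(q,M)$-regular.

\begin{defi}\label{config}
A \emph{configuration} consists of holes $T_i=x_i+r_i\widehat T_i$ and radii $\rho_i\ge4r_i$, $1\le i\le N$, such that:
\begin{itemize}
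\item[(a)] $\widehat T_i$ is a Lipschitz open set, $B_{1/M}\subset\widehat T_i\subset B_{1/2}$, and the complement of its closure in $B_1$ is connected and $(q,M)$-regular;
\item[(b)] the balls $B(x_i,2\rho_i)$ are pairwise disjoint and contained in $\Om$.
\end{itemize}
We call $D_i:=B(x_i,\rho_i)$ the \emph{cell} of $T_i$, and $\eta_i:=r_i/\rho_i$ its \emph{relative size}.
\end{defi}

For example, (a) holds if the $\widehat T_i$ are rotations of finitely many $C^1$ domains $0\in T\subset B_{1/2}$ with connected exterior. Lipschitz domains suffice if $d=3$ and $q\le3$. No relation is assumed between the sizes of different holes or cells.

Unless stated otherwise, the positive constants $c,C,\delta$ depend only on $d,q,\Om,M$. In particular they do not depend on $N$. We write $a\approx b$ for $cb\le a\le Cb$.

Let $A_p$ and $A_p^*$ be the best constants in the following estimates for \eqref{stokes}:
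$$\|\nabla v\|_p\le A_p\|G\|_p\quad(h=0),\qquad\quad
\|\nabla v\|_p+\|\pi\|_p\le A_p^*\big(\|G\|_p+\|h\|_p\big),$$
where $\pi,h\in L_0^p(\OT)$. They are finite by Proposition \ref{reform} below and duality. Clearly $1\le A_p\le A_p^*$.

Our first result characterizes the uniform estimates.

\begin{theorem}\label{thm-crit}
For any sequence of configurations with $\max_i\eta_i\to0$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $A_p$ is bounded.
\item[\rm(ii)] $A_p^*$ is bounded.
\item[\rm(iii)] $d'<p<d$, and there is one constant $L$ such that every configuration of the sequence satisfies
\begin{equation}\label{quasi}
\sum_{i\in I}\Capa_q(T_i)\le L\,\Capa_q\Big(\bigcup_{i\in I}T_i\Big)\qquad\text{for all }I\subset\{1,\dots,N\}.
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{quasi} always holds with $L=N$. Thus Lu's theorem is the case $N=1$, and it remains true for any bounded number of small holes, wherever they are.

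To state the quantitative result, define for $0<\eta\le1/4$
$$\ell(\eta):=\begin{cases}1,&d\ge3,\\ |\log\eta|,&d=2,\end{cases}\qquad
H(\eta):=\eta^{-d(\frac12-\frac1q)}\,\ell(\eta)^{-1/2}.$$
Note that $H(\eta)\to\infty$ as $\eta\to0$. An index $i$ on a function of $\eta$ means evaluation at $\eta_i$. Put $H_*:=\min_iH_i$, $\mu_i:=\ell_i^{-q}r_i^{d-q}$, and
\begin{equation}\label{defK}
K:=\max_{I\ne\emptyset}\left(\frac{\sum_{i\in I}\mu_i}{\Capa_q(T_I)}\right)^{1/q},\qquad
S:=\max_{I\ne\emptyset}\left(\frac{\sum_{i\in I}H_i^{-q}\mu_i}{\Capa_q(T_I)}\right)^{1/q}\le\frac K{H_*}.
\end{equation}
If $q<d$, then $\mu_i\approx\Capa_q(T_i)$, so $K^q$ is comparable to the best constant in \eqref{quasi}. The number $S$ will measure the interaction between the holes.

\begin{theorem}\label{thm-main}
Every configuration satisfies
\begin{equation}\label{main}
c\min\{K,H_*\}\le\min\{A_p,H_*\}\le C\min\{K,H_*\}
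\end{equation}
and
\begin{equation}\label{low}
A_p\ge \frac{cK}{1+S^2}.
\end{equation}
Moreover, there is $\delta>0$ such that
\begin{equation}\label{up}
S\le\delta\quad\Longrightarrow\quad cK\le A_p\le A_p^*\le CK .
\end{equation}
\end{theorem}

One would like to have $A_p\approx K$ without truncation. This is false, and each inequality can fail at the level $H_*$.

\begin{theorem}\label{thm-sharp}
Consider spherical holes, $\widehat T_i=B_{1/2}$, with a common relative size $\eta$.
\begin{itemize}
\item[\rm(i)] Let $d\ge2$ and $p\ne2$ be arbitrary, and let $\Om$ be smooth. For every sufficiently small $\eta$ there are configurations with $A_p\le CH(\eta)$ and $K$ arbitrarily large.
\item[\rm(ii)] There are a smooth bounded domain $\Om\subset\R^3$ and $q_0<\infty$ such that, if $q>q_0$, then for every $\eta\in(0,1/4]$ there are configurations with $K\le CH(\eta)$ and $A_p$ arbitrarily large.
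\end{itemize}
\end{theorem}

\begin{remark}
By part (i), for every $d$ and $p$, the function $H$ in \eqref{main} cannot be replaced by one of larger order as $\eta\to0$. Nor can the hypothesis $\max_i\eta_i\to0$ of Theorem \ref{thm-crit} be replaced by $\max_i\eta_i\le\eta_0$. By part (ii), the smallness of $S$ in \eqref{up} cannot in general be replaced by boundedness. We do not decide whether the phenomenon in (ii) also occurs for $d'<p<d$ at a fixed $\eta$.
\end{remark}

\subsection{Motivation and background}

Problem \eqref{stokes} underlies the homogenization of viscous flows in perforated domains, developed by Tartar and by Allaire \cite{Al1,Al2}. Lu determined the range of uniform estimates for one hole, first for the Laplacian \cite{LuLap} and then for the Stokes equations \cite{Lu}. Section 2.2 of \cite{Lu} observes that the bound for the resulting restriction operator matches the sum of the $p$-capacities of the holes, and points out that capacity is only subadditive. Theorem \ref{thm-crit} shows that this defect of additivity decides whether the estimate is uniform in the whole perforated domain.

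Estimates with many holes have mainly been studied for arrays described by two numbers, a spacing $\e$ and a relative size $\eta$. For fixed $\eta$ the subject was initiated by Masmoudi \cite{Mas}, and Shen \cite{ShenD} proved the estimates for the Stokes equations in the periodically perforated space. For the Laplacian and small $\eta$, nearly sharp constants are due to Shen \cite{ShenU}, and sharp ones in the periodic case to Shen and Wallace \cite{SW}. Righi and Shen \cite{RS} treat the Laplacian in bounded domains with one hole in each $\e$-cube. Their bounds are shown to be sharp except when $q=d\ge3$, where a logarithmic term is missing from the lower bound. The function $H$, and the function $\Phi$ of Section \ref{sec-app}, appear in \cite{SW,RS}. The closest work on the Stokes equations is Wallace's thesis \cite{Wal}, which gives constants explicit in $\e$ and $\eta$ in an unbounded perforated domain.

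Here there is no grid and no common scale, and the lower bounds hold for each individual configuration. We claim no priority for the upper bounds in the special cases of one hole or a periodic lattice.

Several ideas in the proof are classical. Solving a Stokes problem in a ball around each hole goes back to the restriction operators of Tartar and Allaire. Replacing a hole by a force on the boundary of that ball is the device of Cioranescu and Murat \cite{CM} and of \cite{Al1}. Treating the interaction as a perturbation is in the spirit of the method of reflections \cite{HV}. We combine these with Maz'ya's capacitary approach to trace inequalities \cite{Maz} and the Fefferman--Phong inequality. When the interaction is strong, the lower bound is obtained on a nearly smallest ball in which it is strong.

Section \ref{sec-app} states the applications. Theorems \ref{thm-crit} and \ref{thm-main} are proved in Section \ref{sec-main}, Theorem \ref{thm-sharp} in Section \ref{sec-sharp}, and the applications in Section \ref{sec-cor}.

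\section{Applications to single holes and homogenization problems}\label{sec-app}

Define
$$\kappa(\eta):=\frac{\eta^{d-2}}{\ell(\eta)},\qquad
\Phi(\eta):=\begin{cases}1,&q<d,\\ |\log\eta|^{1-1/d},&q=d,\\ \eta^{d/q-1}/\ell(\eta),&q>d.\end{cases}$$
We shall use the elementary relations
\begin{equation}\label{rel}
H\kappa^{1/2}=\frac{\eta^{d/q-1}}{\ell}\le\Phi,\qquad
\frac{\kappa^{1/2}}H=\eta^{d/q'-1},\qquad \kappa\le1\le\ell,\qquad c\le\Phi\le CH,
\end{equation}
and the fact that $\kappa$ and $\Phi/H$ tend to zero with $\eta$.

\subsection{Sharp rates and a sufficient condition}

\begin{corollary}\label{cor-one}
Suppose that $\rho_i\ge b\dist(x_i,\partial\Om)$ for all $i$, with $b>0$ fixed. If $\max_i\eta_i$ is small enough, then
$$A_p\approx A_p^*\approx\max_i\Phi(\eta_i).$$
The constants may depend on $b$. In particular, in the setting of \cite{Lu}, with a hole $\e T$ that need only be $C^1$, one has as $\e\to0$
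$$A_p\approx A_p^*\approx\begin{cases}
1,&d\ge3,\ q<d,\\
|\log\e|^{1-1/d},&d\ge3,\ q=d,\\
\e^{d/q-1},&d\ge3,\ q>d,\\
\e^{2/q-1}|\log\e|^{-1},&d=2.\end{cases}$$
\end{corollary}

The next condition involves only the relative sizes.

\begin{corollary}\label{cor-sum}
Let $d'<p<d$. Then $A_p^*$ is bounded along any sequence of configurations for which $\max_i\eta_i\to0$ and $\sum_i\eta_i^{d(d-q)/q}$ is bounded.
\end{corollary}

\subsection{Perforated domains}\label{sec-perf}

Fix $0<b\le1/4$. An \emph{$(\e,\eta)$-perforation} has one hole in each cube $\e(k+(0,1)^d)\subset\Om$, $k\in\Z^d$, with $\rho_i=b\e$, $\eta_i=\eta$, and $B(x_i,2\rho_i)$ inside the cube. The positions and shapes may change from cube to cube. Let $\sigma:=\e\kappa(\eta)^{-1/2}$ be Allaire's ratio. The critical size, which leads to Brinkman's law, corresponds to $\sigma\approx1$.

\begin{corollary}\label{cor-perf}
For small $\e$, with constants that may depend on $b$,
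\begin{equation}\label{Kperf}
K\approx\Phi(\eta)+H(\eta)/\sigma .
\end{equation}
If $\eta$ is also small, then $A_p\approx\Phi(\eta)+H(\eta)/\sigma$ when $\sigma\ge1$, and $A_p\ge cH(\eta)$ when $\sigma\le1$. For $r_i=\e^\alpha$, $\alpha>1$, the estimates for \eqref{stokes} are uniform as $\e\to0$ if and only if $(d-q)\alpha\ge d$.
\end{corollary}

For $q=d\ge3$ and $\sigma\ge1$ this reads $A_p\approx\e^{-1}+|\log\eta|^{1-1/d}$. So, for the Stokes equations, the logarithmic term left undecided in \cite{RS} is present.

\section{Proof of Theorems \ref{thm-crit} and \ref{thm-main}}\label{sec-main}

By duality $A_{q'}=A_q$ and $A_{q'}^*\le2A_q^*$. We therefore take $p=q$.

Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{3/4}$, and put $B^i:=B(x_i,r_i)$ and $\chi_i:=\chi((\cdot-x_i)/r_i)$. For scalar or vector functions define
\begin{align*}
X_i(w)&:=\mu_i^{1/q}|\av w_{T_i}|+\|\nabla w\|_{q,B^i},&
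Y_i(\psi)&:=\kappa_i^{1/2}\big(\rho_i^{-1}\|\psi\|_{q',D_i}+\|\nabla\psi\|_{q',D_i}\big),\\
X(w)&:=\Big(\sum_iX_i(w)^q\Big)^{1/q},&
\widetilde X(w)&:=\Big(\sum_iH_i^{-q}X_i(w)^q\Big)^{1/q}.
\end{align*}

\subsection{Dirichlet problem in one cell}

Let $w\in W^{1,q}(B^i;\R^d)$ with $\dive w=0$ in $T_i$. Let $z_i=z_i(w)\in W_0^{1,2}(D_i)$ be the solenoidal field which equals $w$ on $T_i$ and solves $-\Delta z_i+\nabla\zeta_i=0$ in $D_i\setminus\overline T_i$. It exists and is unique, since $w$ has no flux through $\partial T_i$. Extend $\zeta_i$ to $T_i$ by its mean over $B^i\setminus\overline T_i$, and normalize it by $\av{\zeta_i}_{D_i}=0$. Both $z_i$ and $\zeta_i$ are zero outside $D_i$.

\begin{lemma}\label{cell}
We have
\begin{equation}\label{cell1}
\|\nabla z_i\|_{q,D_i}+\|\zeta_i\|_{q,D_i}\le CX_i(w),\qquad
X_i(w)\le C\big(\|\nabla z_i\|_{q,D_i}+\|\nabla w\|_{q,B^i}\big).
\end{equation}
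There is a functional $\tau_i(w)$ on $W^{1,q'}(D_i;\R^d)$, linear in $w$ and vanishing on $W_0^{1,q'}(D_i)$, such that
\begin{align}
\av{\tau_i(w),\psi}&=-\cA_{D_i}(z_i,\zeta_i;\psi)\quad\text{if $\psi=0$ on $T_i$},\label{cell2}\\
|\av{\tau_i(w),\psi}|&\le CH_i^{-1}X_i(w)Y_i(\psi)\quad\text{for all }\psi.\label{cell3}
\end{align}
If $\widehat T_i=B_{1/2}$, then $\av{\tau_i(a),a'}=\nu_i\,a\cdot a'$ for constant vectors $a,a'$, with $\nu_i\approx r_i^{d-2}/\ell_i$.
\end{lemma}

\begin{proof}
Translate and rescale so that $B^i=B_1$ and $D_i=B_R$, $R=1/\eta_i\ge4$, and drop the index $i$. Put
$$m:=\av w_T,\qquad g:=\|\nabla w\|_{q,B_1},\qquad
Z:=\|\nabla z\|_{q,B_1}+\|\zeta-\bar\zeta\|_{q,B_1},$$
where $\bar\zeta$ is the value of $\zeta$ on $T$. After rescaling, $X_i(w)$ is replaced by $|m|/\ell+g$.

\smallskip
\emph{Step 1: a local estimate.}
Both $w-m$ and $z-m$ have mean zero on $T$, so Poincar\'e's inequality applies to them in $B_1$ and $B_2$ respectively. The field $z$ is biharmonic in $B_2\setminus\overline B_{1/2}$. By interior estimates, $y:=\chi(w-m)+(1-\chi)(z-m)$ satisfies
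$$\|\nabla y\|_{q,B_1}\le C(g+\|\nabla z\|_{2,B_2}).$$
The field $z-m-y=\chi(z-w)$ solves \eqref{stokes} in $B_1\setminus\overline T$ with data $(\nabla y,-\dive y)$ and pressure $\zeta-\bar\zeta$. Definition \ref{config}(a) gives
\begin{equation}\label{Z1}
Z\le C\big(g+\|\nabla z\|_{2,B_2}\big)<\infty .
\end{equation}

\emph{Step 2: the force exerted by the hole.}
Define
$$\av{f,\psi}:=\cA_{B_1}(z,\zeta-\bar\zeta;\chi\psi).$$
This functional has norm at most $CZ$ on $W^{1,q'}(B_1)$. By the equation for $z$, it depends only on $\psi|_T$, and $-\Delta z+\nabla\zeta=f$ in all of $B_R$. Since $q'<d$, Sobolev's inequality gives $\|\psi\|_{W^{1,q'}(B_1)}\le C\|\nabla\psi\|_{q',B_R}$ on $W_0^{1,q'}(B_R)$. As in \cite[Lemma 3.2]{Lu}, the scale-invariant estimate in a ball then yields
\begin{equation}\label{Z2}
\|\nabla z\|_{q,B_R}+\|\zeta\|_{q,B_R}\le CZ .
\end{equation}
Define $F\in\R^d$ by $F\cdot a=\av{f,a}$ for $a\in\R^d$, and put $\av{f_0,\psi}:=\av{f,\psi-\av\psi_T}$. Then
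\begin{equation}\label{f0}
|F|\le CZ,\qquad |\av{f_0,\psi}|\le CZ\|\nabla\psi\|_{q',B_1}.
\end{equation}

For $a\in\R^d$ let $u_a\in W_0^{1,2}(B_R)$ be the Stokes flow driven by the force $\psi\mapsto a\cdot\av\psi_T$. The argument for \eqref{Z2} gives $\|\nabla u_a\|_{q,B_R}\le C|a|$. Every $\psi\in W_0^{1,2}(B_R)$ satisfies
$$|\av\psi_T|\le C\int_{B_R}\frac{|\nabla\psi|}{(1+|x|)^{d-1}}\,dx\le C\ell^{1/2}\|\nabla\psi\|_{2,B_R}.$$
As $\|\nabla u_a\|_{2,B_R}^2=a\cdot\av{u_a}_T$, it follows that $|\av{u_a}_T|\le C\ell|a|$.

The flow $z_0:=z-u_F$ is driven by $f_0$ and equals $w-u_F$ on $T$. Hence
$$\|\nabla z_0\|_{2,B_R}^2=\av{f_0,w-u_F}\le CZ(g+|F|).$$
Insert $z=u_F+z_0$ in \eqref{Z1} and use Young's inequality. This gives
\begin{equation}\label{Z3}
Z\le C(g+|F|).
\end{equation}
Also $a\cdot\av{z_0}_T=\int\nabla u_a:\nabla z_0=\av{f_0,u_a}$, so $|\av{z_0}_T|\le CZ$. Since $m=\av{u_F}_T+\av{z_0}_T$, we get
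\begin{equation}\label{Z4}
|m|\le C\ell Z .
\end{equation}
Together with \eqref{Z1}, this proves the second inequality in \eqref{cell1}.

\smallskip
\emph{Step 3: the size of $F$.}
There is a solenoidal $\psi\in W_0^{1,2}(B_R)$, equal to $F$ on $B_1$, with $\|\nabla\psi\|_{2,B_R}^2\le C|F|^2/\ell$. For $d\ge3$ take the solenoidal cut-off $\Psi\in W_0^{1,2}(B_2)$ of the constant $F$. For $d=2$ take the average of the fields $\Psi(2^{-k}\cdot)$, $0\le k<\lfloor\log_2R\rfloor$, whose gradients live in disjoint annuli.

Now $|F|^2=\av{f,\psi}=\int\nabla z:\nabla\psi$. With \eqref{f0} and \eqref{Z3} we obtain
$$\ell|F|^2\le C\|\nabla z\|_{2,B_R}^2=C\av{f,w}\le C\big(|F||m|+|F|g+g^2\big).$$
Thus $|F|\le C(|m|/\ell+g)$, and by \eqref{Z3}
\begin{equation}\label{Z5}
Z\le C(|m|/\ell+g).
\end{equation}
The first inequality in \eqref{cell1} follows from \eqref{Z2}.

\smallskip
\emph{Step 4: the functional $\tau$.}
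Set $\av{\tau,\psi}:=\av{f,\psi}-\cA_{B_R}(z,\zeta;\psi)$. It vanishes on $W_0^{1,q'}(B_R)$ and satisfies \eqref{cell2}. Given $\psi$, let $\psi^*$ solve the homogeneous momentum equation in $B_R$, with the same trace as $\psi$ and with the constant divergence $\av{\dive\psi}_{B_R}$. Then $\|\psi^*-\psi\|_{q',B_R}\le CR\|\nabla\psi\|_{q',B_R}$.

We have $\cA_{B_R}(z,\zeta;\psi^*)=0$, because $z$ is a solenoidal test field for the equation of $\psi^*$ and $\zeta$ has mean zero. Since $\psi^*$ is biharmonic,
$$|\av{\tau,\psi}|=|\av{f,\psi^*}|\le CZ\|\psi^*\|_{C^1(\overline B_1)}
\le CZR^{-d/q'}\big(\|\psi\|_{q',B_R}+R\|\nabla\psi\|_{q',B_R}\big).$$
In the original variables the functional acquires the factor $r_i^{d-2}$, and \eqref{Z5} reads $Z\le Cr_i^{1-d/q}X_i(w)$. Therefore
$$|\av{\tau_i(w),\psi}|\le C\eta_i^{d/q'-1}X_i(w)\big(\rho_i^{-1}\|\psi\|_{q',D_i}+\|\nabla\psi\|_{q',D_i}\big),$$
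which is \eqref{cell3} by \eqref{rel}.

Finally let $w=a$ be constant. Then $\av{\tau,a'}=F\cdot a'$ and $F\cdot a=\|\nabla z\|_{2,B_R}^2\ge0$. By \eqref{f0}--\eqref{Z5}, $|F|\approx Z\approx|a|/\ell$. If $T=B_{1/2}$, the map $a\mapsto F$ commutes with the orthogonal group and is therefore scalar.
\end{proof}

\subsection{Reformulation in the domain without holes}

\begin{proposition}\label{reform}
Let $G\in L^q(\OT)$ and $h\in L_0^q(\OT)$, and let $(v,\pi)$ be the energy solution of \eqref{stokes}. There is $(w,\xi)\in W_0^{1,q}(\Om)\times L^q(\Om)$ such that
\begin{equation}\label{eqw}
-\Delta w+\nabla\xi+\sum_i\tau_i(w)=\dive G,\qquad\dive w=h\qquad\text{in }\Om,
\end{equation}
and $v=w-\sum_iz_i(w)$, $\pi=\xi-\sum_i\zeta_i$ in $\OT$. In particular,
\begin{equation}\label{vw}
\|\nabla v\|_q\le\|\nabla w\|_q+CX(w),\qquad \|\pi\|_q\le2\|\xi-\av\xi_\Om\|_q+CX(w).
\end{equation}
If $h=0$, then also $\|\nabla w\|_2\le3\|G\|_2$.
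\end{proposition}

\begin{proof}
Outside the cells put $(w,\xi)=(v,\pi)$. In the full ball $D_i$ let $(w,\xi)$ solve the Stokes equations with data $(G,h)$ and boundary value $v$. Then $w\in W_0^{1,2}(\Om)$ and $\dive w=0$ in $T_i$. By interior regularity $w\in W^{1,q}(B^i)$. In $D_i$ the difference $w-v$ has all the defining properties of $z_i(w)$. Choose the free constant in $\xi|_{D_i}$ so that $\xi-\pi=\zeta_i$ in $D_i\setminus\overline T_i$.

If a test field $\psi$ vanishes on all the holes, then by \eqref{cell2}
$$\cA_\Om(w,\xi;\psi)=\cA_{\OT}(v,\pi;\psi)+\sum_i\cA_{D_i}(z_i,\zeta_i;\psi)
=-\int_\Om G:\nabla\psi-\sum_i\av{\tau_i(w),\psi}.$$
The first and last expressions also agree if $\psi$ is supported in one cell, because all the $\tau_i$ vanish on such fields. Writing $\psi=(1-\sum\chi_i)\psi+\sum\chi_i\psi$, we obtain \eqref{eqw}.

Each $\tau_i(w)$ belongs to $W^{-1,q}(\Om)$, so $(w,\xi)\in W_0^{1,q}\times L^q$ by the regularity of $\Om$. Estimate \eqref{vw} follows from \eqref{cell1}. If $h=0$, testing in each cell with $w-v$ gives $\|\nabla(w-v)\|_2\le\|G+\nabla v\|_2\le2\|G\|_2$.
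\end{proof}

\subsection{Capacity and trace inequalities}

Define
$$U_I:=\sum_{i\in I}\kappa_i^{1/2}\rho_i^{-1}\mathbf 1_{D_i},\qquad U:=U_{\{1,\dots,N\}}.$$
Thus $U^2$ is, up to constants, the friction coefficient of each hole spread over its cell. By \eqref{rel},
\begin{equation}\label{Uq}
\int_{D_i}U^q\,dx=|B_1|\,H_i^{-q}\mu_i .
\end{equation}

\begin{lemma}\label{onehole}
We have $\mu_i\ge c\,\Phi_i^q\Capa_q(T_i)$, and hence $K\ge c\,\Phi_i\ge c$ and $S\ge c/H_i$. For $w\in W^{1,q}(D_i)$,
\begin{equation}\label{Xloc}
X_i(w-\av w_{D_i})\le C\Phi_i\|\nabla w\|_{q,D_i},\qquad
X_i(\av w_{D_i})\le CH_i\|Uw\|_{q,D_i}.
\end{equation}
\end{lemma}

\begin{proof}
Use radial functions equal to $1$ on $B^i$ and supported in $D_i$. They bound $\Capa_q(T_i)$ by $Cr_i^{d-q}$ if $q<d$, by $C|\log\eta_i|^{1-d}$ if $q=d$, and by $C\rho_i^{d-q}$ if $q>d$. This proves the first assertion. Next,
$$|\av w_{T_i}-\av w_{D_i}|\le C\int_{D_i}\frac{|\nabla w|}{(r_i+|x-x_i|)^{d-1}}\,dx,$$
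and in each of the three cases the kernel has $L^{q'}(D_i)$ norm at most $C\Phi_i\mu_i^{-1/q}$. This gives the first part of \eqref{Xloc}. The second follows from \eqref{Uq} and Jensen's inequality.
\end{proof}

Fix a Whitney covering of $\Om$ by balls $W_j$ of bounded overlap, with $20W_j\subset\Om$ and radii $s_j\approx\dist(W_j,\partial\Om)$. Let $\theta_j\in C_c^\infty(W_j)$ be a partition of unity with $|\nabla\theta_j|\le C/s_j$. By Hardy's inequality,
\begin{equation}\label{whit}
\sum_j\|\nabla(\theta_j\phi)\|_s^s\le C\|\nabla\phi\|_s^s,\qquad\phi\in W_0^{1,s}(\Om),\quad s\in\{q,q'\}.
\end{equation}

The next lemma identifies $K$ with the best constant in a trace inequality, even when only solenoidal fields are tested.

\begin{lemma}\label{trace}
{\rm(a)} For $w\in W_0^{1,q}(\Om)$ we have $X(w)\le CK\|\nabla w\|_q$ and $\widetilde X(w)\le CS\|\nabla w\|_q$.

{\rm(b)} If $X(w)\le L\|\nabla w\|_q$ for all solenoidal $w\in W_0^{1,q}(\Om)$, then $K\le CL$.
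\end{lemma}

\begin{proof}
(a) We use Maz'ya's truncation argument. Let $m_i=\av w_{T_i}$ and $\tilde w=w+\sum\chi_i(m_i-w)$. Then $\tilde w=m_i$ on $T_i$, and $\|\nabla\tilde w\|_q\le C\|\nabla w\|_q$ by Poincar\'e's inequality. For $k\in\Z$ let $I_k=\{i:2^k\le|m_i|<2^{k+1}\}$. The function $\min\{1,(2^{1-k}|\tilde w|-1)_+\}$ equals $1$ on $T_{I_k}$. Hence
$$\sum_{i\in I_k}\mu_i|m_i|^q\le2^{(k+1)q}K^q\Capa_q(T_{I_k})\le4^qK^q\int_{\{2^{k-1}<|\tilde w|<2^k\}}|\nabla\tilde w|^q\,dx .$$
Sum over $k$. The gradient terms in $X(w)$ are controlled because $K\ge c$. The same argument with $H_i^{-q}\mu_i$ in place of $\mu_i$, and with $S\ge c/H_i$, bounds $\widetilde X(w)$.

(b) Let $V=\sum_i(\ell_ir_i)^{-1}\mathbf 1_{T_i}$. By Poincar\'e's inequality $\|Vw\|_q\le CX(w)$. For a scalar function $\phi\in W_0^{1,q}(W_j)$, consider in $\R^d$ the solenoidal fields
$$w^k:=\phi\,e_k-\nabla\Delta^{-1}\partial_k\phi,\qquad1\le k\le d .$$
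They satisfy $\sum_kw^k\cdot e_k=(d-1)\phi$. By the Calder\'on--Zygmund and Poincar\'e inequalities,
$$\|\nabla w^k\|_{q,\R^d}+s_j^{-1}\|w^k\|_{q,\R^d}\le C\|\nabla\phi\|_q .$$
Let $\tilde w^k\in W_0^{1,q}(2W_j)$ be their solenoidal cut-offs. Then $|\phi|\le\sum_k|\tilde w^k|$ in $\Om$, and the hypothesis gives $\|V\phi\|_q\le CL\|\nabla\phi\|_q$. By \eqref{whit} this inequality extends to all $\phi\in W_0^{1,q}(\Om)$. If $\phi=1$ on $T_I$, then $\|V\phi\|_q^q\ge c\sum_{i\in I}\mu_i$. Thus $K\le CL$.
\end{proof}

\subsection{Interaction between the holes}

Call a ball $B$ \emph{admissible} if $10B\subset\Om$, and define
$$\cM_I:=\sup\big\{s\,\av{U_I^2}_B^{1/2}:\ B=B(x,s)\text{ admissible}\big\},\qquad\cM:=\cM_{\{1,\dots,N\}}.$$
Since $|x_i-x_j|\ge2\rho_i+2\rho_j$, we have the following fact:
\begin{equation}\label{geom}
\text{if a ball of radius $s$ meets two distinct cells $D_i,D_j$, then }\rho_i+\rho_j\le2s .
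\end{equation}

\begin{lemma}\label{inter}
We have $\cM\le CS$. Let $w\in W^{1,q}(\Om)$ be solenoidal in the holes and vanish on $B^i$ for all $i\notin I$. Then
\begin{equation}\label{tauest}
\Big|\sum_i\av{\tau_i(w),\psi}\Big|\le C\cM_I\widetilde X(w)\|\nabla\psi\|_{q'},\qquad\psi\in W_0^{1,q'}(\Om).
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be admissible, of radius $s$, and let $J$ index the cells meeting $B$. Suppose first that $\rho_i\le2s$ for all $i\in J$. Then these cells lie in $5B$, so $\Capa_q(T_J)\le Cs^{d-q}$. By \eqref{Uq} and \eqref{defK}, $\int_BU^q\le CS^qs^{d-q}$, and H\"older's inequality gives $s\av{U^2}_B^{1/2}\le CS$.

Otherwise $J=\{i\}$ and $\rho_i>2s$, by \eqref{geom}. Then $s\av{U^2}_B^{1/2}\le\kappa_i^{1/2}$. Moreover $\kappa_i^{1/2}\le CS$, because
$$\kappa_i^{q/2}\rho_i^{d-q}=H_i^{-q}\mu_i\le S^q\Capa_q(T_i)\le CS^q\rho_i^{d-q}.$$
This proves $\cM\le CS$.

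A ball of radius at most $s_j$ that meets $W_j$ is admissible. For a ball $B$ of radius $s\ge s_j$ we have $s^{2-d}\int_{B\cap W_j}U_I^2\le s_j^{2-d}\int_{W_j}U_I^2$. Hence the supremum in Remark \ref{known}(iv), for the function $U_I\mathbf 1_{W_j}$, is at most $\cM_I$. Apply that inequality to $\theta_j\psi$ with exponent $q'$, and sum using \eqref{whit}. We get $\|U_I\psi\|_{q'}\le C\cM_I\|\nabla\psi\|_{q'}$.

The ball $B(x_i,\rho_i/5)$ is admissible, so $\kappa_i^{1/2}\le5\cM_I$ for $i\in I$. Consequently
$$\Big(\sum_{i\in I}Y_i(\psi)^{q'}\Big)^{1/q'}\le C\cM_I\|\nabla\psi\|_{q'} .$$
Since $\tau_i(w)=0$ for $i\notin I$, estimate \eqref{tauest} follows from \eqref{cell3} and H\"older's inequality.
\end{proof}

\subsection{End of the proof}

\subsubsection{The upper bound}

Let $(w,\xi)$ be given by Proposition \ref{reform}. The regularity of $\Om$ and Lemma \ref{inter} give
\begin{equation}\label{apriori}
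\|\nabla w\|_q+\|\xi-\av\xi_\Om\|_q\le C\big(\|G\|_q+\|h\|_q\big)+CS\widetilde X(w).
\end{equation}
By Lemma \ref{trace}(a) the last term is at most $CS^2\|\nabla w\|_q$. It can be absorbed if $S\le\delta$ with $\delta\in(0,1)$ small. Then \eqref{vw}, Lemma \ref{trace}(a) and $K\ge c$ give $A_q^*\le CK$.

This also proves the right-hand inequality in \eqref{main}. Indeed, either $K\le\delta H_*$, and then $S\le\delta$, or else $H_*\le\delta^{-1}\min\{K,H_*\}$.

\subsubsection{The lower bounds}

Let $w\in W_0^{1,q}(\Om)$ be solenoidal and vanish on $B^i$ for $i\notin I$. By \eqref{tauest} and the Hahn--Banach theorem, there is $G_1$ such that
$$\sum_i\av{\tau_i(w),\psi}=\int_\Om G_1:\nabla\psi\quad\text{for }\psi\in W_0^{1,q'}(\Om),\qquad
\|G_1\|_q\le C\cM_I\widetilde X(w).$$
The field $v:=w-\sum z_i(w)$ vanishes on the holes. By \eqref{cell2} it solves \eqref{stokes} with $G=-\nabla w-G_1$ and $h=0$, the pressure being $-\sum\zeta_i$ up to a constant. By \eqref{cell1}, $X(w)\le C(\|\nabla v\|_q+\|\nabla w\|_q)$. Since $A_q\ge1$, we obtain
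\begin{equation}\label{key}
X(w)\le CA_q\big(\|\nabla w\|_q+\cM_I\widetilde X(w)\big).
\end{equation}
With $I=\{1,\dots,N\}$, the right-hand side is at most $CA_q(1+S^2)\|\nabla w\|_q$. Lemma \ref{trace}(b) now gives \eqref{low}, which completes the proof of \eqref{up}.

It remains to show that $A_q\ge c\min\{K,H_*\}$. We may assume $A_q\le\delta_1H_*$, with a small constant $\delta_1$ to be chosen. Since $\widetilde X\le X/H_*$, inequality \eqref{key} becomes
\begin{equation}\label{key2}
X(w)\le CA_q\|\nabla w\|_q+C\delta_1\cM_IX(w).
\end{equation}
If $\cM\le2$, the last term can be absorbed for every solenoidal $w$, and Lemma \ref{trace}(b) gives $K\le CA_q$.

Suppose that $\cM>2$. Call an admissible ball $B$ of radius $s$ \emph{heavy} if $s\av{U^2}_B^{1/2}>2$. Heavy balls exist, and their radii are bounded below because $U$ is bounded. Choose a heavy ball $B$, of radius $s$, such that no ball of radius at most $s/2$ is heavy.

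Every cell meeting $B$ has $\rho_i\le2s$. Otherwise it would be the only one, by \eqref{geom}, and we would have $s\av{U^2}_B^{1/2}\le\kappa_i^{1/2}\le1$. So all cells meeting $B$ lie in $5B$. Let $I$ index the cells meeting $10B$. By \eqref{geom} they have radius at most $20s$, and they lie in $50B$.

We claim that $\cM_I\le C(d)$. Let $B'$ be admissible, of radius $t$. If $t\le s/2$, then $B'$ is not heavy. If $t>s/2$, cover $B'\cap50B$ by at most $C(d)$ balls of radius $s/4$ centred in $B'$. These are admissible and not heavy. Hence $\int_{B'}U_I^2\le Cs^{d-2}\le Ct^{d-2}$, and the claim follows.

Let $w\in W_0^{1,q}(10B)$ be solenoidal and equal to $e_1$ on $5B$, with $\|\nabla w\|_q\le Cs^{d/q-1}$. If $\delta_1$ is small, \eqref{key2} and the claim give $X(w)\le CA_qs^{d/q-1}$. On the other hand, by \eqref{Uq}, H\"older's inequality and the heaviness of $B$,
$$X(w)^q\ge\sum_{i:\,D_i\cap B\ne\emptyset}\mu_i\ge cH_*^q\int_BU^q\,dx\ge cH_*^q\,s^{d-q}.$$
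Thus $A_q\ge cH_*$, and Theorem \ref{thm-main} is proved. \qed

\subsubsection{Proof of Theorem \ref{thm-crit}}

Along the sequence $H_*\to\infty$. If $A_p$ is bounded, then so is $K$, by \eqref{main}. If $K$ is bounded, then $S\to0$, and $A_p^*$ is bounded by \eqref{up}. Hence (i) and (ii) are both equivalent to the boundedness of $K$. If $q\ge d$, then $K\ge c\max_i\Phi_i\to\infty$ by Lemma \ref{onehole}. If $q<d$, then $\mu_i\approx\Capa_q(T_i)$ by Lemma \ref{onehole} and Sobolev's inequality, so the boundedness of $K$ is \eqref{quasi}. \qed

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}

Again we take $p=q$. The \emph{$(\e,\eta)$-lattice} in an open set is the perforation of Section \ref{sec-perf} with $b=1/4$ and $\widehat T_i=B_{1/2}$, each $x_i$ being the centre of its cube $Q_i$. On its cells $U=4/\sigma$.

\subsection{Saturation for a dense lattice}

For smooth $\Om$ and $\lambda>0$, the solenoidal solution $w\in W_0^{1,q}(\Om)$ of
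$$-\Delta w+\lambda w+\nabla\xi=F+\dive G$$
satisfies
\begin{equation}\label{resolv}
[w]_q:=\|\nabla w\|_q+\lambda^{1/2}\|w\|_q\le C\big(\|G\|_q+\lambda^{-1/2}\|F\|_q\big),
\end{equation}
with $C$ independent of $\lambda$. This is the standard consequence of Giga's resolvent estimate and his description of the square root of the Stokes operator \cite{Giga1,Giga2}.

Take the $(\e,\eta)$-lattice in $\Om$, let $h=0$, and let $w$ be as in Proposition \ref{reform}. The number $\nu_i$ of Lemma \ref{cell} does not depend on $i$. Put $\lambda:=\nu_i\e^{-d}\approx\kappa\e^{-2}=\sigma^{-2}$. We claim that
\begin{equation}\label{err}
\Big|\sum_i\av{\tau_i(w),\psi}-\lambda\int_\Om w\cdot\psi\Big|\le C\Big(\frac\Phi H+\kappa^{1/2}\Big)[w]_q\,[\psi]_{q'},\qquad\psi\in W_0^{1,q'}(\Om).
\end{equation}
With $\bar w=\av w_{D_i}$ and $\bar\psi=\av\psi_{D_i}$, write
$$\av{\tau_i(w),\psi}-\lambda\int_{Q_i}w\cdot\psi
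=\av{\tau_i(w-\bar w),\psi}+\av{\tau_i(\bar w),\psi-\bar\psi}+\lambda\int_{Q_i}(\bar w\cdot\bar\psi-w\cdot\psi).$$
By \eqref{cell3}, \eqref{Xloc} and Poincar\'e's inequality, the three terms are bounded by constant multiples of
\begin{gather*}
(\Phi/H)\|\nabla w\|_q\big(\lambda^{1/2}\|\psi\|_{q'}+\|\nabla\psi\|_{q'}\big),\qquad
\kappa^{1/2}\lambda^{1/2}\|w\|_q\|\nabla\psi\|_{q'},\\
\lambda\e\big(\|\nabla w\|_q\|\psi\|_{q'}+\|w\|_q\|\nabla\psi\|_{q'}\big),
\end{gather*}
where all norms are over $Q_i$. Up to a null set, the part of $\Om$ outside the cubes lies within $\sqrt d\,\e$ of $\partial\Om$. By Hardy's inequality it contributes at most $C\lambda\e^2\|\nabla w\|_q\|\nabla\psi\|_{q'}$. Since $\lambda\e^2\approx\kappa$, summation gives \eqref{err}.

By the Hahn--Banach theorem, the functional estimated in \eqref{err} has the form $F+\dive G_1$, where $\|G_1\|_q+\lambda^{-1/2}\|F\|_q\le C(\Phi/H+\kappa^{1/2})[w]_q$. For small $\eta$, equations \eqref{eqw} and \eqref{resolv} therefore give $[w]_q\le C\|G\|_q$. By \eqref{vw} and \eqref{Xloc},
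$$\|\nabla v\|_q\le C\Phi\|\nabla w\|_q+CH\lambda^{1/2}\|w\|_q\le CH\|G\|_q .$$
So $A_q\le CH(\eta)$ for all small $\e$. On the other hand, \eqref{Kperf}, proved independently in Section \ref{sec-cor}, shows that $K\to\infty$ as $\e\to0$ with $\eta$ fixed. This proves part (i).

\subsection{Amplification near a wall}

The idea is that a tilted obstacle can increase the shear at a point of a flat wall. We build the obstacle from small balls and repeat it on a geometric sequence of scales.

Let $\HH=\{x\in\R^3:x_3>0\}$ and $B_s^+=B_s\cap\HH$. Take a smooth bounded $\Om$ with $B_1^+\subset\Om\subset\HH$. Let $\mathcal V$ be the completion of the solenoidal fields in $C_c^\infty(\HH)$ for the norm $\|\nabla\cdot\|_{2,\HH}$. We need three classical facts.
\begin{itemize}
\item[(F1)] The resistance matrix $\mathsf R$ of a body $E\subset\R^3$ is the symmetric matrix for which $a\cdot\mathsf Ra$ is the infimum of $\|\nabla y\|_{2,\R^3}^2$ over compactly supported solenoidal fields equal to $a$ on $E$. For an elongated spheroid, $\mathsf R$ is not a multiple of the identity (Oberbeck's formulas, \cite[Chapter 5]{HB}).

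\item[(F2)] The Stokes flow $u$ in $\HH$ with no-slip condition, driven by a point force $F$ at $x$, has
$$\partial_3u_1(0)=P(x)\cdot F,\qquad P(x):=\frac3{2\pi}\,\frac{x_1x_3\,x}{|x|^5}.$$
See \cite{Blake} and \cite[Section IV.3]{Galdi}. The field $P$ is a column of the Poisson kernel, and it is solenoidal.

\item[(F3)] If $u$ solves the homogeneous Stokes equations in $B_s^+$ and vanishes on the flat part of the boundary, then \cite[Section IV.5]{Galdi}
$$\sup_{B_{s/2}^+}\big(|\nabla u|+s|\nabla^2u|\big)\le C\av{|\nabla u|^2}_{B_s^+}^{1/2}.$$
\end{itemize}

\subsubsection{One obstacle}

Let $E\subset B_1$ be an elongated spheroid centred at $0$, rotated so that $\mathsf Re_1$ is not parallel to $e_1$. The set of $\omega$ with $\omega_1(\omega\cdot\mathsf Re_1)<0$ is a nonempty open cone, invariant under $\omega\mapsto-\omega$. Choose a unit vector $\omega$ in it with $\omega_3>0$.

For small $t$ let $E_t=\omega+tE$. If $g$ is smooth and solenoidal near $\omega$, let $\mathcal E_tg$ be the element of $\mathcal V$ of least norm which equals $g$ on $E_t$. It is linear in $g$. A solenoidal cut-off in $B(\omega,2t)$ shows that $\|\nabla\mathcal E_t(g-g(\omega))\|_{2,\HH}=O(t^{3/2})$. The sets $(\HH-\omega)/t$ exhaust $\R^3$, so $t^{-1}\|\nabla\mathcal E_ta\|_{2,\HH}^2\to a\cdot\mathsf Ra$ for constant $a$. By polarization,
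$$t^{-1}\int_\HH\nabla\mathcal E_tg:\nabla\mathcal E_tg'\ \longrightarrow\ g(\omega)\cdot\mathsf Rg'(\omega)\qquad(t\to0).$$

The field $y:=\mathcal E_t(x_3e_1)$ is a Stokes flow in $\HH$, driven by a force $f$ whose action on a field depends only on the restriction of that field to $E_t$. By (F2),
$$\partial_3y_1(0)=\av{f,P}=\int_\HH\nabla y:\nabla\mathcal E_tP
=\frac{3t}{2\pi}\,\omega_3^2\,\omega_1(\omega\cdot\mathsf Re_1)+o(t).$$
Fix $t$ so small that this number is negative, say equal to $-2\gamma$, and that $B(\omega,2t)\subset\subset\HH\cap\{1/2<|x|<3/2\}$. Put
$$v_*:=x_3e_1-y,\qquad L:=1+\av{|\nabla v_*|^2}_{B_{1/2}^+}^{1/2}.$$
Then $|\partial_3v_*(0)|\ge1+2\gamma$.

\subsubsection{A cloud of small balls}

For $\beta\in(0,1/10)$ and $\eta\in(0,1/4]$, let $\mathcal C$ be the union of the holes of the $(\e,\eta)$-lattice in $E_t$ with $\e=\beta\eta^{1/2}$. Thus $\sigma=\beta$.

\begin{lemma}\label{step}
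There is $\beta\in(0,1/10)$, independent of $\eta$, with the following property. Let $D$ be a bounded Lipschitz domain with $B_{1/(2\beta)}^+\subset D\subset\HH$. Let $v$ and $v'$ solve \eqref{stokes} in $D$ and in $D\setminus\overline{\mathcal C}$ respectively, with $h=0$ and the same $G\in L^2(D)$. Assume that
$$\dive G=0\ \text{ in }B_{1/(2\beta)}^+,\qquad\partial_3v(0)=e_1,\qquad\av{|\nabla v|^2}_{B_{1/(2\beta)}^+}\le L^2 .$$
Then $|\partial_3v'(0)|\ge1+\gamma$ and $\av{|\nabla v'|^2}_{B_{1/2}^+}\le L^2$.
\end{lemma}

\begin{proof}
Consider any sequence of data satisfying the hypotheses, with $\beta\to0$ and arbitrary values of $\eta$. It suffices to show that the conclusion eventually holds. By (F3), $v\to x_3e_1$ in $C^1(\overline{B_2^+})$.

The field $y':=v-v'$ has least energy among the solenoidal fields in $W_0^{1,2}(D)$ that equal $v$ on $\mathcal C$. Let $\phi\in C_c^\infty(\HH)$ be solenoidal. Eventually its support lies in $D$, and $\phi$ plus a solenoidal cut-off of $v-\phi$ in $B(\omega,2t)$ is a competitor. More precisely, since $y=x_3e_1$ on $E_t$, we may use the cut-off of $(v-x_3e_1)+(y-\phi)$ instead: the sum still equals $v$ on $E_t\supset\mathcal C$. Letting $\phi\to y$ in $\mathcal V$, we get
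$$\limsup\|\nabla y'\|_{2,\HH}\le\|\nabla y\|_{2,\HH}.$$

In each cube $Q$ of the lattice, $v'$ vanishes on a ball of radius $\e\eta/8$. The Sobolev--Poincar\'e inequality gives
$$(\e\eta)^{1/2}|\av{v'}_Q|\le C\|v'-\av{v'}_Q\|_{6,Q}\le C\|\nabla v'\|_{2,Q},$$
and therefore $\|v'\|_{2,Q}\le C\beta\|\nabla v'\|_{2,Q}$. The cubes exhaust $E_t$, and $\nabla v'$ is bounded in $L^2(E_t)$. So every weak limit of $y'$ in $\mathcal V$ equals $x_3e_1$ on $E_t$. By the minimality of $y$, it follows that $y'\to y$ strongly in $\mathcal V$.

Hence $v'\to v_*$ in $W^{1,2}(B_{1/2}^+)$. By (F3), also $\partial_3v'(0)\to\partial_3v_*(0)$. Both conclusions follow.
\end{proof}

\subsubsection{Iteration}

Let $\varphi=\chi x_3^2/2$, $v_0=(\partial_3\varphi,0,-\partial_1\varphi)$ and $G=-\nabla v_0$. Then $v_0$ solves \eqref{stokes} in $\Om_0:=\Om$, with $h=0$. In $B_{1/2}^+$ we have $v_0=x_3e_1$ and $\dive G=0$.

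We construct domains $\Om_n\supset B_{\beta^n/2}^+$ such that the solution $v_n$ in $\Om_n$ with source $G$, and the vector $a_n:=\partial_3v_n(0)$, satisfy
\begin{equation}\label{ind}
|a_n|\ge(1+\gamma)^n,\qquad\av{|\nabla v_n|^2}_{B_{\beta^n/2}^+}\le L^2|a_n|^2 .
\end{equation}
This holds for $n=0$. The vector $a_n$ is horizontal, since $v_n$ is solenoidal and vanishes on the wall. Choose a rotation $O$ about the $x_3$-axis with $Oe_1=a_n/|a_n|$, and put $\Om_{n+1}:=\Om_n\setminus\beta^{n+1}O\overline{\mathcal C}$. Lemma \ref{step}, applied to
$$v(x)=\frac{O^{-1}v_n(\beta^{n+1}Ox)}{\beta^{n+1}|a_n|},$$
gives \eqref{ind} for $n+1$.

By (F3) and H\"older's inequality, $|a_n|\le C\beta^{-3n/q}\|\nabla v_n\|_q$. Therefore, in $\Om_n$,
$$A_q\ge c\big((1+\gamma)\beta^{3/q}\big)^n .$$
This tends to infinity if $q>q_0:=3|\log\beta|/\log(1+\gamma)$, and $q_0$ is independent of $\eta$.

The doubled cells of the $k$-th cloud are disjoint and lie in $\HH\cap\{\beta^k/2<|x|<3\beta^k/2\}$. So the holes of $\Om_n$ form a configuration. On the cells of the $k$-th cloud, $U=4\beta^{-k-1}\le C/\dist(x,\partial\Om)$. If $\phi\in W_0^{1,q}(\Om)$ equals $1$ on $T_I$, then \eqref{Xloc} and Hardy's inequality give
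$$\Big(\sum_{i\in I}\mu_i\Big)^{1/q}\le X(\phi)\le C\Phi\|\nabla\phi\|_q+CH\|U\phi\|_q\le CH\|\nabla\phi\|_q .$$
Thus $K\le CH(\eta)$, uniformly in $n$ and $\eta$. This proves part (ii). \qed

\section{Proof of the corollaries}\label{sec-cor}

If $\phi\in W_0^{1,q}(\Om)$ equals $1$ on $T_I$, then for $i\in I$ the estimates \eqref{Xloc} give
\begin{equation}\label{mu}
\mu_i^{1/q}\le C\Phi_i\|\nabla\phi\|_{q,D_i}+\mu_i^{1/q}|\av\phi_{D_i}|
\le C\Phi_i\|\nabla\phi\|_{q,D_i}+CH_i\|U\phi\|_{q,D_i}.
\end{equation}

\subsection{Proof of Corollaries \ref{cor-one} and \ref{cor-sum}}

Under the hypothesis of Corollary \ref{cor-one}, relations \eqref{rel} give $H_iU\le\Phi_i/\rho_i\le C\Phi_i/\dist(x,\partial\Om)$ on $D_i$. Sum the $q$-th powers of \eqref{mu} and use Hardy's inequality. We obtain $K\le C\max_i\Phi_i$ and $S\le C\max_i(\Phi_i/H_i)$. So $S\le\delta$ when $\max_i\eta_i$ is small, and the result follows from \eqref{up} and Lemma \ref{onehole}.

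For Corollary \ref{cor-sum} let $q^*=dq/(d-q)$. Then $\mu_i|\av\phi_{D_i}|^q\le C\eta_i^{d-q}\|\phi\|_{q^*,D_i}^q$. Sum the $q$-th powers of the first inequality in \eqref{mu}, and apply H\"older's inequality with exponents $d/q$ and $q^*/q$. By Sobolev's inequality,
$$K\le C+C\Big(\sum_i\eta_i^{d(d-q)/q}\Big)^{1/d}.$$
Theorem \ref{thm-crit} applies. \qed

\subsection{Proof of Corollary \ref{cor-perf}}

On the cells $U=1/(b\sigma)$. The upper bound in \eqref{Kperf} follows from \eqref{mu} and Poincar\'e's inequality in $\Om$. Lemma \ref{onehole} gives $K\ge c\,\Phi$. Let $I$ index the holes lying in a fixed ball $B\subset\subset\Om$. For small $\e$ there are at least $c\e^{-d}$ of them, while $\Capa_q(T_I)\le C$. Hence $K^q\ge c\e^{-d}\mu_i\approx(H/\sigma)^q$, and \eqref{Kperf} is proved.

If $\sigma\le1$, then $K\ge cH$, and \eqref{main} gives $A_p\ge cH$.

If $\sigma\ge1$, then $S=K/H\le C$, and \eqref{low} gives $A_p\ge cK$. For the upper bound take $p=q$ and $h=0$. By \eqref{apriori} and \eqref{Xloc},
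$$\|\nabla w\|_q\le C\|G\|_q+C(\Phi/H)\|\nabla w\|_q+C\|w\|_q .$$
The second term on the right is absorbed for small $\eta$. For the third we use $\|w\|_q\le t\|\nabla w\|_q+C_t\|w\|_2$ with $t$ small, together with $\|w\|_2\le C\|G\|_2$ from Proposition \ref{reform}. Thus $\|\nabla w\|_q\le C\|G\|_q$. By \eqref{vw} and Lemma \ref{trace}(a), $A_q\le CK$.

Finally, if $r_i=\e^\alpha$ with $\alpha>1$, then $\eta\to0$. For $q<d$ we have $K\approx1+\e^{((d-q)\alpha-d)/q}$, and the last assertion follows from Theorem \ref{thm-crit}. \qed

\end{document}
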